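# Maximal Entropy Random Walk: dynamics on randomly diluted Cayley trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the relaxation time $\tau_1$ of maximal entropy random walk (MERW) scales on a Cayley tree whose edges are kept independently with probability $p$. The results are rigorous. They cover every branching number $k\ge2$, every root degree $r$, and the whole range $1/k<p<1$.

Firstly, we show that the three regimes of the intact tree are replaced by two. If an effective root degree exceeds $2k$, then $\tau_1$ tends to a constant. Otherwise, and always for $r\le 2k$, it is of order $G\ln^3G$, where $G$ is the number of generations. Arbitrarily weak dilution thus destroys the known laws $G^3$ and $G^2$ and makes relaxation faster.

Secondly, we find the fluctuations of $\tau_1$ between samples. Along a set of $G$ of density one, the rescaled relaxation rate has an exponential limit law.

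PACS: 05.40.Fb, 02.50.Ga, 64.60.ah, 89.75.Hc

## 1. Introduction

A random walk on a graph can treat equally either the neighbors of a node or whole paths with the same length and end-points. The second choice gives MERW, which is known to localize on diluted lattices [1]. Its relaxation time is set by the gap between the two largest eigenvalues of the adjacency matrix.

Ochab [2] and Ochab and Burda [3] solved the dynamics on intact Cayley trees. They found that $\tau_1$ grows like $G^3$ for $r<2k$, grows like $G^2$ for $r=2k$, and stays bounded for $r>2k$. The transition at the root was studied further in [4, 5]. The exact solution relies on the equivalence of all nodes in a generation, which random defects destroy.

With disorder, the edge of the spectrum is governed by rare regions. Work on Lifshitz tails on trees [6, 7] estimates how rare they are, but does not resolve the spacing of individual eigenvalues. Recent work on diluted trees [8] concerns the spectral type of the infinite cluster. The closest result on a gap that we know of is Sznitman's lower bound for Poissonian obstacles in Euclidean space [9].

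In this paper we obtain matching upper and lower bounds on diluted trees, and a limit law. Let $r\le2k$, and condition on the cluster of the root being infinite. We prove that there are $c,C>0$ such that, for all $x>0$,

$$e^{-C/x}-o(1)\le \mathbb P\left(\tau_1\le x\,G\ln^3G\right)\le e^{-c/x}+o(1),\qquad G\to\infty. \tag{1}$$

Moreover, there are deterministic numbers $\bar\tau_G$ of order $G\ln^3G$ and a set $\mathcal N$ of positive integers of density one such that

$$\mathbb P(\tau_1\le x\,\bar\tau_G)\to e^{-1/x},\qquad G\to\infty,\quad G\in\mathcal N. \tag{2}$$

In terms of the number of nodes $n$, the relaxation time is of order $\ln n\,(\ln\ln n)^3$. We also settle the case $r>2k$.

Sec. 2 collects definitions and tools. Secs. 3.1–3.6 analyze the largest eigenvalue of one block of the tree, and Secs. 3.7–3.8 assemble the blocks. The reduction to independent blocks follows the usual scheme for Poisson eigenvalue statistics [10]. The main work is to control the distribution in a block on the scale of the gap, although the disorder is discrete.

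## 2. General considerations

Let $\mathbf A$ be the adjacency matrix of a finite tree, $\lambda_0>\lambda_1\ge\dots$ its eigenvalues, and $\psi$ the positive unit eigenvector for $\lambda_0$. MERW has stationary state $\psi_v^2$. Its transition matrix and relaxation time are, as in [2],

$$P_{uv}=\frac{A_{uv}}{\lambda_0}\frac{\psi_v}{\psi_u},\qquad \tau_1=\left[\ln(\lambda_0/\lambda_1)\right]^{-1}. \tag{3}$$

In a rooted tree, let $T_v$ consist of $v$ and its descendants. Put $g_v(\lambda)=[(\lambda-\mathbf A_{T_v})^{-1}]_{vv}$ and $y_v=\sqrt k\,g_v$. Gaussian elimination from the leaves gives

$$\frac1{y_v}=\frac{\lambda}{\sqrt k}-\frac1k\sum_{u\text{ child of }v}y_u . \tag{4}$$

We have $\lambda>\lambda_0$ exactly when all the right-hand sides are positive.

Suppose every node has at most $k$ children. Then (4) gives $\lambda_0<2\sqrt k$, so

$$\psi_u\ge\psi_v/(2\sqrt k)\quad\text{for neighbors }u,v. \tag{5}$$

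By the variational principle, deleting a set of edges $uv$ lowers $\lambda_0$ by at most $2\sum\psi_u\psi_v$. Attaching a new leaf to each node of a set $Y$ raises it by at least

$$\frac1{4\sqrt k}\sum_{v\in Y}\psi_v^2 . \tag{6}$$

To see this, extend $\psi$ by the values $\psi_v/\lambda_0$ on the new leaves.

In a percolation configuration $\omega$, each edge is independently open ($\omega_e=1$) with probability $p$, and closed otherwise. We write $\omega\setminus e$ for $\omega$ with $e$ closed. For any bounded $\Psi$,

$$\mathbb E\left[\omega_e\Psi(\omega\setminus e)\right]=\frac p{1-p}\,\mathbb E\left[(1-\omega_e)\Psi(\omega)\right]. \tag{7}$$

We use the following published results. In the first three, $U$ is an increasing event depending on finitely many edges [11, Ch. 2].

- *Harris inequality.* If $U'$ is decreasing, then $\mathbb P(U\cap U')\le\mathbb P(U)\mathbb P(U')$.
- *BK inequality.* The probability that $U$ is witnessed by two disjoint sets of open edges is at most $\mathbb P(U)^2$.
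- *Pivotal edges.* The ratio $\ln\mathbb P(U)/\ln p$ is non-increasing in $p$. By Russo's formula, this says
$$\sum_e\mathbb P(\omega\in U,\ \omega\setminus e\notin U)\ge \mathbb P(U)\frac{\ln \mathbb P(U)}{\ln p}. \tag{8}$$
- *Deny's theorem* [12]. Let $\varrho$ be a finite positive measure on $\mathbb R$ whose support generates a dense subgroup. Every positive Radon measure with $\nu=\nu*\varrho$ is a mixture of solutions of the form $e^{-\beta t}dt$.

## 3. Diluted Cayley tree

The root has $r$ children and every other node has $k\ge2$. We fix $1/k<p<1$ and put $m=kp>1$. The walk takes place on $T_G$, the open cluster of the root in generations $0,\dots,G$.

We also fix $q$ with $q_0:=\max(p,k^{-1/2})<q<1$. Positive constants $c,C$ depend only on $k,r,p$ and may change from line to line. Further dependence is shown by a subscript. We write $a\asymp b$ if $c\le a/b\le C$. The position of an edge is that of its lower end.

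### 3.1 Eigenvalues of the adjacency matrix

We begin with two deterministic estimates. Put $\mathcal E(x)=2\sqrt k\cos(\pi/x)$. The complete $k$-ary tree of height $b$ has $\lambda_0=\mathcal E(b+2)$ [2].

Consider a finite rooted forest with at most $k$ children per node. Let $Z_j(v)$ count the descendants of $v$ at distance $j$. We call the forest *$d$-thin* if

$$Z_{d+j}(v)\le 2q^jk^{d+j}\quad\text{for all }v\text{ and all }j\ge0. \tag{9}$$

*For every $\varepsilon>0$ there is an integer $C_\varepsilon$ such that every $d$-thin forest with $d\ge C_\varepsilon$ satisfies*

$$\lambda_0<\mathcal E(d+C_\varepsilon),\qquad y_v(\lambda)\le1+\varepsilon\quad\text{for all }v\text{ and }\lambda\ge\mathcal E(d+C_\varepsilon). \tag{10}$$

To prove this, we may take $\varepsilon<1/2$ so small that $\zeta=(1-2\varepsilon)^{-2}<1/q$. By monotonicity it suffices to treat $\lambda=2\sqrt k\cos\theta$ with $\theta=\pi/(d+C_\varepsilon)$. Define $\mathcal M(y)=1/(2\cos\theta-y)$ on $[0,1+\varepsilon]$, and continue it to the right along its tangent. For large $C_\varepsilon$ this function is increasing and convex, with slope at most $\zeta$.

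Let $f_0=0$ and $f_{j+1}=\mathcal M(f_j)$. For $j\le d+1$ we have $f_j=\sin(j\theta)/\sin[(j+1)\theta]$, because these ratios increase with $j$ and stay below $1+1/(C_\varepsilon-2)$. Also $f_d\ge1$, since $d\ge C_\varepsilon$. Hence

$$f_{d+j+1}-f_{d+j}\le\zeta^j/(C_\varepsilon-2).$$

Now descend from $v$, choosing uniformly among $k$ directions at each step and stopping at the first missing edge. The number $\ell$ of completed steps has $\mathbb P(\ell\ge j)=Z_j(v)/k^j$. By (9),

$$\bar y_v:=\mathbb E f_{\ell+1}\le1+\frac{1+2\sum_{j\ge1}(\zeta q)^j}{C_\varepsilon-2}\le1+\varepsilon$$

for large $C_\varepsilon$. Summing over the children of $v$ gives $k^{-1}\sum_u\bar y_u=\mathbb Ef_\ell\le1+\varepsilon$. Jensen's inequality gives $\mathcal M(\mathbb Ef_\ell)\le\bar y_v$. Induction from the leaves in (4) now yields $0<y_v\le\bar y_v$, which proves (10).

The second estimate cuts the tree into overlapping slabs. For even $H$ and $i\ge0$, let $S_i$ be the part of $T_G$ in generations $G-(i+2)H/2,\dots,G-iH/2$. Then

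$$\lambda_\alpha(T_G)\le\lambda_\alpha\Big(\bigoplus_iS_i\Big)+CH^{-2},\qquad\alpha=0,1. \tag{11}$$

This is the standard IMS localization argument. For a node in generation $G-sH/2$, set $\chi_i=\sin[\pi(s-i)/2]$ if $i\le s\le i+2$, and $\chi_i=0$ otherwise. As an exception, set $\chi_0=1$ for $s\le1$. Then $\sum_i\chi_i^2=1$, and

$$\langle f,\mathbf Af\rangle-\sum_i\langle\chi_if,\mathbf A\chi_if\rangle=\sum_{\text{edges }uv}f_uf_v\sum_i[\chi_i(u)-\chi_i(v)]^2\le CH^{-2}\|f\|^2 .$$

The min–max principle, applied to the isometry $f\mapsto(\chi_if)_i$, gives (11).

### 3.2 Blocks and traps

Let $L$ be the power of two with $L\le G<2L$. We always assume that $L$ is large, and set

$$h=\log_kL,\qquad\delta=\frac1{Lh^3},\qquad H=2\lceil L^{2/3}\rceil . \tag{12}$$

Thus $k^H=e^{o(L)}$ and $H^{-2}=o(\delta)$.

Through Sec. 3.6 we consider percolation on the infinite $k$-ary tree. Its generations $0,\dots,H$ form the *block*. Let $T$ be the cluster of the root in the block, $\Lambda=\lambda_0(T)$, and $\psi$ the corresponding eigenvector. Define

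$$F(E)=\mathbb P(\Lambda>E),\qquad \Delta_e=\Lambda(\omega)-\Lambda(\omega\setminus e).$$

Let $b$ be the largest integer with $p^{2k^b}\ge m^{-L/4}$, so that $b=h+O(1)$. Put $E_*=\mathcal E(b+1)$ and $d=b-C_{1/3}$. Then $k^d\asymp L$. Since $\mathcal E'(x)\asymp x^{-3}$ for large $x$, (10) shows that $d$-thin forests satisfy

$$\lambda_0<\mathcal E(b)\le E_*-cL\delta,\qquad g_v(\lambda)\le\frac4{3\sqrt k}<1\quad(\lambda\ge E_*). \tag{13}$$

For a node $x$ of the block, consider the $k^{d+j}$ downward paths of length $d+j$ from $x$. Let $V_j(x)$ be the fraction of them whose last $j$ edges are open. Then $Z_{d+j}(x)\le k^{d+j}V_j(x)$ and $\mathbb EV_j(x)=p^j$.

Reveal the edges generation by generation. An edge at distance $d+i$ changes the conditional mean of $V_j(x)$ by at most $p^{j-i}k^{-d-i}$. The squares of these bounds sum to at most $jq_0^{2j}k^{-d}$. Azuma's inequality gives, for any value of $d$,

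$$\mathbb P\left(V_j(x)>q^j\right)\le\exp\left[-\frac{(q^j-p^j)^2k^d}{2jq_0^{2j}}\right]\le e^{-cjk^d},\qquad j\ge1. \tag{14}$$

If none of these events occurs, $T$ is $d$-thin. If the first $b$ generations are complete, $\Lambda>E_*$. Therefore, for some $c_1>0$,

$$m^{-L/4}\le F(E_*)\le p^{c_1L}. \tag{15}$$

For a large constant $J$, define

$$w(x)=\sum_{j=1}^J\left(V_j(x)-q^j\right)_+ .$$

Let $X$ be the set of *traps*, the nodes of the block with $w(x)>0$. Let $\Omega_1$ be the event that $|X|\le C_X$ and that $V_j(x)\le q^j$ for all $j>J$ and all $x$ in the block.

We can choose the constants $J$ and $C_X$ so that $\mathbb P(\Omega_1^c)\le m^{-7L}$. The second condition is handled by (14) and a union bound. For the first, fix $j\le J$ and the generation of $x$ modulo $j$. The events in (14) then involve disjoint sets of edges, so $s$ of them occur with probability at most $(k^{H+1}e^{-cL})^s$. There are at most $J^2$ such classes.

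Let $B$ consist of the root, the traps, and their ancestors. On $\Omega_1$ we have $|B|\le CH$, the tree $T$ is $(d+J)$-thin, and $T_v$ is $d$-thin for every $v\in T\setminus B$.

### 3.3 Stationary state in a block

We next show that few edges influence $\Lambda$ by much more than $\delta$.

*For each $\eta\in(0,1/2]$ there is $M\ge1$ such that, outside an event of probability at most $m^{-6L}$, the inequality $\Lambda>E_*$ implies*

$$\sum_e\min(\Delta_e,M\delta)\le21\sqrt k\,\eta LM\delta . \tag{16}$$

Assume $\Omega_1$ and $\Lambda>E_*$. Call a node of $T$ *defective* if it has fewer than $k$ children in $T$. Attaching a leaf to every defective node gives a $(d+J+1)$-thin tree. By (10), this raises the eigenvalue by at most $CL\delta$. By (6), the defective nodes therefore carry stationary probability at most $CL\delta$.

Call a node *$K$-full* if all $k^K$ edges at distance $K$ below it are open. Every node of $T$ that is not $K$-full has a defective descendant (possibly itself) within distance $K$. By (5), such nodes carry probability at most $C_KL\delta$.

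Distinct nodes are $K$-full independently, with probability $p^{k^K}$. There are at most $(ek)^s$ connected sets of $s$ nodes containing the root. The probability that one of them, for some $s$, has more than $\eta(s+L)$ full nodes is at most

$$\sum_{s\ge1}(2ek)^sp^{k^K\eta(s+L)}\le m^{-7L}$$

for a large $K=K(\eta)$. We exclude this event.

If $v\in T\setminus B$ has parent $u$, then $\psi_v=g_v(\Lambda)\psi_u<\psi_u$ by (13). Hence $Y_a=B\cup\{v\in T:\psi_v^2\ge a\}$ is connected for every $a>0$. Let $N_a$ count the nodes with $\psi_v^2\ge a$ that are not full. Then $|Y_a|\le|B|+N_a+\eta(|Y_a|+L)$, so $|Y_a|\le2N_a+3\eta L$. Integrating over $0<a<M\delta$ gives

$$\sum_v\min(\psi_v^2,M\delta)\le2C_KL\delta+3\eta LM\delta\le5\eta LM\delta$$

for $M\ge C_K/\eta$.

Finally, close the edge $e$ above some $v\in T\setminus B$. The resulting forest has largest eigenvalue at least $\Lambda-4\sqrt k\,\psi_v^2$, while $\lambda_0(T_v)<\Lambda-M\delta$ by (13). Consequently

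$$\min(\Delta_e,M\delta)\le4\sqrt k\min(\psi_v^2,M\delta).$$

The edges above nodes of $B$ contribute at most $|B|M\delta$, and (16) follows.

### 3.4 Tail of the largest eigenvalue

We now show that $F$ varies on exactly the scale $\delta$. Let $E\ge E_*$. Apply (8) to $\{\Lambda>s\}$ and integrate over $E<s<E+M\delta$. With (15) and (16) this gives

$$c_1L\,F(E+M\delta)\le21\sqrt k\,\eta L\,F(E)+k^{H+1}m^{-6L}.$$

We fix a small $\eta$, and with it $M$, and obtain

$$F(E+M\delta)\le\tfrac12F(E)+m^{-5L}. \tag{17}$$

The opposite bound requires many nodes with stationary probability at least of order $\delta$. Call $E$ *admissible* if $E\ge E_*$ and $F(E)\ge m^{-3L}$.

*Fix $j\ge1$. Conditionally on $\Lambda>E$, the following holds with probability $1-o(1)$, uniformly in admissible $E$. There is a trap $x$ in generation at most $H-d-j$, with $w(x)\ge q^J$, and a set $Y$ of nodes of $T$ at distance $d$ below $x$, such that*

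$$|Y|\ge q^Jk^d,\qquad\min_{u\in Y}\psi_u^2\ge c\delta,\qquad\sum_{u\in Y}Z_j(u)\ge c\,m^jL . \tag{18}$$

*The constant $c$ does not depend on $j$.*

We may assume $\Omega_1$. Call $u\in T$ *light* if $\psi_u^2<a\delta$, and *heavy* otherwise. For every trap with $w(x)\ge q^J$, delete the edges above the light nodes at distance $d$ below it. This lowers the largest eigenvalue by at most $CaL\delta$.

For a small constant $a$, (13) shows that the remaining forest is not $d$-thin. So $Z_{d+i}(x)>2q^ik^{d+i}$ in that forest, for some $x$ and $i$. This forces $1\le i\le J$ and $w(x)\ge q^J$. It follows that $x$ has at least $q^Jk^d$ heavy descendants at distance $d$.

Let $Y$ consist of the nodes of $T$ that share their $K'$-th ancestor with one of these heavy nodes, where $K'$ is a constant chosen below. The first two inequalities in (18) follow from (5).

For the third, we first count descendants without truncating at generation $H$. The set $Y$ is determined by $x$, a subset of the $k^{d-K'}$ possible ancestors, and the edges down to the generation of $Y$. Fix these data.

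The counts $Z_j(u)$, $u\in Y$, are then independent, with mean $m^j$ and second moment at most $Cm^{2j}$. Each exceeds $m^j/2$ with probability at least $c$. By the Chernoff bound, their sum is below $cm^jL$ with probability at most $e^{-ck^d}$, with constants independent of $j$ and $K'$. This event is decreasing. The Harris inequality and a union bound over $x$ and the subset bound the probability of failure, given $\Lambda>E$, by

$$k^{H+1}\,2^{k^{d-K'}}e^{-ck^d}.$$

This is $o(1)$ if $K'$ is large.

It remains to exclude that these descendants lie beyond generation $H$. In that case at least $c_jL$ nodes of $T$ in generation $H$ have an open downward edge and $\psi^2\ge c_j\delta$. By (6), the cluster extended to generation $H+1$ has $\lambda_0>E+c_jL\delta$. By (11) and iteration of (17), this has probability at most

$$k^{H+2}F(E+c_jL\delta/2)=o(F(E)).$$

This proves (18).

Now apply (18) with a fixed $j>J$ such that $q^j\le q^J/2$. In the undiluted tree, $Y$ has at least $q^Jk^{d+j}$ descendants at distance $j$. On $\Omega_1$, at most half of them belong to $T$. A closed edge cuts off at most $k^j$ of them, so at least $cL$ closed edges of the block are attached to $T$ within distance $j$ below $Y$.

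By (5) and (6), opening any one of these edges raises $\Lambda$ by at least $a'\delta$, for a constant $a'>0$. Opening an edge destroys no trap, and on $\Omega_1$ at most $CL$ edges lie within distance $d+j$ below traps. Summing (7) over the edges therefore gives $cLF(E)\le CLF(E+a'\delta)+m^{-6L}$. Thus

$$F(E+a'\delta)\ge cF(E)\quad\text{for admissible }E. \tag{19}$$

Call $E$ *central* if $m^{-5L/2}\le F(E)\le m^{-L/2}$. By (15) and (19), $F(E_*+cL\delta)>m^{-L/2}$, and all energies within $cL\delta$ of a central one are admissible. Iterating (17) and (19), we find constants $0<\beta_-\le\beta_+$ such that, for central $E$ and $-cL\le s\le t\le cL$,

$$C^{-1}e^{-\beta_+(t-s)}\le\frac{F(E+t\delta)}{F(E+s\delta)}\le Ce^{-\beta_-(t-s)}. \tag{20}$$

### 3.5 The second largest eigenvalue

Suppose $\lambda_1(T)>s>0$. The positive and negative parts of the corresponding eigenvector have disjoint supports, and both have Rayleigh quotient at least $\lambda_1(T)$. The block thus contains two disjoint open trees with $\lambda_0>s$.

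A union bound over the top node shows that one such tree exists with probability at most $k^{H+1}F(s)$. Put $\gamma=h^{-4}$, so that $\gamma/\delta=o(L)$. For central $E$, the BK inequality and (20) give

$$\mathbb P\left(\lambda_1(T)>E-\gamma\right)\le k^{2H+2}F(E-\gamma)^2\le m^{-L/3}F(E). \tag{21}$$

### 3.6 Local form of the tail

Estimate (20) still allows jumps of $F$, and hence near-ties between blocks. We now exclude them.

*Every sequence of central energies $E$, with $L\to\infty$, has a subsequence along which*

$$\frac{F(E+t\delta)}{F(E)}\to\Phi(t)=\int e^{-\beta t}\,\sigma(d\beta)\quad\text{for all }t\in\mathbb R, \tag{22}$$

*where $\sigma$ is a probability measure on $[\beta_-,\beta_+]$.*

The idea is to turn (7) into a convolution equation. Let $\Omega_2$ be the decreasing event $\{|X|\le C_X,\ \lambda_1(T)\le E-\gamma\}$. By (21), $k^H\mathbb P(\Omega_2^c)=o(F(E))$.

Give each edge of the block the weight

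$$\varphi_e=\sum_{i>J}(2k)^{-i}w(x_i),$$

where $x_i$ is the node at distance $d+i$ above $e$, if it exists. This weight is at most $J$ and does not depend on $\omega_e$. On $\Omega_2$ we have $\sum_e\varphi_e\le CL$. Closing one edge changes at most $J$ values $w(x)$, each by at most $Jk^{-d}$. It therefore changes the weights by at most $J^2$ in total.

Define $t(\omega)=(\Lambda-E)/\delta$ and $\Theta(\omega)=(\rho,\kappa)$, where $\rho$ is a measure on $[0,\infty)$ and

$$\int u\,d\rho=\frac1L\sum_{e\text{ open}}\varphi_e\,u(\Delta_e/\delta),\qquad\kappa=\frac p{(1-p)L}\sum_{e\text{ closed}}\varphi_e . \tag{23}$$

On $\Omega_2$, both $\kappa$ and the mass of $\rho$ are bounded. With the vague topology for $\rho$, the pair $\Theta$ thus lies in a fixed compact metrizable space $\mathcal K$. Off $\Omega_2$, we redefine $\Theta$ as a fixed point of $\mathcal K$.

**Closing one edge hardly changes $\Theta$.** Fix $R$, and suppose that $\omega\in\Omega_2$, $|t|\le R$ and $\Delta_{e'}\le R\delta$. We claim that the distance between $\Theta(\omega\setminus e')$ and $\Theta(\omega)$ tends to zero uniformly.

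Take an even $N\asymp L^{3/4}$. For a subtree $T'$ of $T$, put $\tilde\Lambda=(\tfrac12\operatorname{tr}\mathbf A_{T'}^N)^{1/N}$. Interlacing and the symmetry of the spectrum give

$$\lambda_0(T')^N\le\tilde\Lambda^N\le\lambda_0(T')^N+k^{H+1}(E-\gamma)^N .$$

Since $N\gamma\gg H$, we have $\tilde\Lambda-\lambda_0(T')=o(\delta)$ whenever $\tilde\Lambda\ge E-\gamma/2$.

Let $z_e$ be the probability that a uniformly chosen closed path of length $N$ in $T$ visits the part below $e$. Let $u$ be Lipschitz with compact support. With an error $o(1)$ in (23), we may replace $\Delta_e$ by

$$\tilde\Lambda(T)\left[1-(1-z_e)^{1/N}\right].$$

The same approximation gives $z_{e'}=O(N\delta)=o(1)$.

Closing $e'$ conditions the random path on an event of probability $1-z_{e'}$. Each path is counted in at most $N+H\le 2N$ of the numbers $z_e$. The total absolute change of these numbers is therefore at most $4Nz_{e'}=O(N^2\delta)$.

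As a function of $z$, the expression $u(\tilde\Lambda[1-(1-z)^{1/N}]/\delta)$ vanishes unless $z=O(N\delta)$, and its Lipschitz constant is $O(1/(N\delta))$. The resulting change of $\int u\,d\rho$ is $O(N/L)$. The changes of the prefactor $\tilde\Lambda$, of the weights, and of the term $e=e'$ contribute $o(1)$. Finally, $\kappa$ changes by $O(1/L)$. This proves the claim.

**The measure $\rho$ charges small positive values.** Fix $R>0$ and $\varepsilon\in(0,1)$, and condition on $t>-R$. With probability $1-o(1)$, the events $\Omega_1,\Omega_2$ and the estimates (16), (18) all hold. In particular $\Lambda-\lambda_1(T)\ge\gamma/2$.

Put $Q_v=[(\Lambda+\gamma-\mathbf A_T)^{-1}]_{vv}\le1/\gamma$. If $u$ is the parent of $v$, the Schur complement formula gives $Q_v=g_v+g_v^2Q_u$, with $g_v$ evaluated at $\Lambda+\gamma$. By (13), $Q_v\le C$ unless $v$ lies within distance $C\ln h$ below $B$. There are only $o(L)$ such exceptions.

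Let $e$ be the edge above $v$. Let $\psi'$ be the unit top eigenvector for $\omega\setminus e$, extended by zero. Write $\psi'=\alpha\psi+\psi^\perp$ with $\psi^\perp\perp\psi$, so that $\psi^\perp_v=-\alpha\psi_v$. The gap bound and the Cauchy–Schwarz inequality give

$$\Delta_e=\langle\psi^\perp,(\Lambda-\mathbf A_T)\psi^\perp\rangle\ge\tfrac13\langle\psi^\perp,(\Lambda+\gamma-\mathbf A_T)\psi^\perp\rangle\ge\frac{\alpha^2\psi_v^2}{3Q_v}.$$

Also $\Delta_e\ge(1-\alpha^2)\gamma/2$. Hence $\Delta_e\ge\min\{\gamma/4,\ \psi_v^2/(6Q_v)\}$.

By (18) and (5), for fixed $j>J$ at least $cm^jL$ open edges have $\varphi_e\ge c_j$ and $\Delta_e\ge c_j\delta$. By (16), at most $CL/\varepsilon$ edges have $\Delta_e>\varepsilon\delta$. Choosing $j$ large, we conclude that $\rho([c_\varepsilon,\varepsilon])\ge c_\varepsilon$ with conditional probability $1-o(1)$. The constant $c_\varepsilon$ does not depend on $R$.

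**The limiting equation.** Consider the measures

$$\nu_L=\mathbb P\big(\{(t,\Theta)\in\cdot\,\}\cap\Omega_2\big)/F(E)$$

on $\mathbb R\times\mathcal K$. By (20), they are locally bounded and lose no mass at $t=+\infty$. Pass to a vaguely convergent subsequence, with limit $\nu$. The condition $\rho([c_\varepsilon,\varepsilon])\ge c_\varepsilon$ defines a closed set, so it holds $\nu$-almost everywhere. Letting $\varepsilon\to0$ along a sequence, we see that the support of almost every $\rho$ generates a dense subgroup of $\mathbb R$.

Let $f\in C_c(\mathbb R)$ and $\Gamma\in C(\mathcal K)$. Apply (7) to $\varphi_ef(t)\Gamma(\Theta)$ and sum over $e$:

$$\mathbb E\Big[\frac1L\sum_{e\text{ open}}\varphi_e\,f(t-\Delta_e/\delta)\,\Gamma(\Theta(\omega\setminus e))\Big]=\mathbb E\left[\kappa f(t)\Gamma(\Theta)\right]+o(F(E)).$$

The event $\Omega_2^c$ contributes $o(F(E))$ to each side. By (20), the event $\Omega_2\cap\{t>R\}$ contributes $O(e^{-\beta_-R}F(E))$. In all other nonzero terms, $t$ and $\Delta_e/\delta$ are bounded, so we may replace $\Theta(\omega\setminus e)$ by $\Theta(\omega)$. Divide by $F(E)$, let $L\to\infty$, and then let $R\to\infty$. We obtain

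$$\int\Gamma(\Theta)\Big[\int f(t-s)\,\rho(ds)-\kappa f(t)\Big]\nu(dt,d\Theta)=0 . \tag{24}$$

Disintegrate $\nu$ over $\Theta$ and use a countable dense family of functions $f$. Almost every conditional measure $\nu_\Theta(dt)$ satisfies $\kappa\nu_\Theta=\nu_\Theta*\check\rho$, where $\check\rho$ is the reflection of $\rho$. Since $\rho\neq0$, we have $\kappa>0$. By Deny's theorem, $\nu_\Theta$ is proportional to $e^{-\beta t}dt$, where $\beta$ is the unique solution of $\int e^{-\beta s}\rho(ds)=\kappa$.

Finite mass at $+\infty$ forces $\beta>0$. Integrating over $\Theta$ gives (22), with $\Phi(0)=1$. The bounds (20), for $t\to\pm\infty$, confine $\sigma$ to $[\beta_-,\beta_+]$.

### 3.7 Effective degree of the root

We return to $T_G$. At $\lambda=2\sqrt k$, recursion (4) reads $y_v=1/(2-k^{-1}\sum_uy_u)$. For $v$ other than the root, $y_v$ increases with $G$ to a limit $y_v^\infty\le1$. Define

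$$r_{\rm eff}=\sum_{v\text{ child of the root in }T_1}y_v^\infty . \tag{25}$$

The intact tree has $r_{\rm eff}=r$. For $p<1$ we have $r_{\rm eff}<r$ almost surely, because $y_v^\infty=1$ requires a complete infinite subtree.

On the event that the cluster is infinite, $r_{\rm eff}$ has no atoms. To see this, let $\mu$ be the law of $y_v^\infty$ given that the cluster below $v$ is infinite. Suppose its largest atom has mass $\alpha>0$. Condition on which children have infinite clusters. Then $y_v^\infty$ is an injective function of a sum of independent terms. At least one term has law $\mu$, and with positive probability at least two do.

Hence $\mu*\mu$ must have an atom of mass $\alpha$. But $\sum_y\mu(\{y\})\mu(\{s-y\})=\alpha$ forces $\mu$ to have finite support. This is impossible: $\mu$ is concentrated on $y<1$, while $D$ complete generations below $v$ give $y_v^\infty\ge D/(D+1)$. So $\mu$, and with it $r_{\rm eff}$, has no atoms.

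If $r_{\rm eff}>2k$, the right-hand side of (4) at the root is negative for large $G$. Thus $\lambda_0(T_G)$ increases to a finite limit $\lambda_\infty>2\sqrt k$.

On the event $r_{\rm eff}<2k$, we claim that $\lambda_0(T_H)<E_*$ with probability $1-o(1)$. Apply (14) with $\lceil4h/5\rceil$ in place of $d$. Since $L^{4/5}\gg H$, all branches of $T_H$ at the root are $\lceil4h/5\rceil$-thin with probability $1-o(1)$. By (10), $y_v(E_*)\le1+o(1)$ throughout these branches.

Run (4) upward from a fixed generation $D$. The map $s\mapsto1/(2-s)$ is 1-Lipschitz on $[0,1]$, and $E_*\to2\sqrt k$. The sum of $y_v(E_*)$ over the children of the root is therefore at most

$$r_{\rm eff}+k^{1-D}Z_D(\text{root})+o(1).$$

The middle term tends to zero almost surely as $D\to\infty$. So (4) is positive at the root as well, which proves the claim.

### 3.8 Relaxation times

For given $L$ and $L\le G\le2L+1$, define

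$$E_G=\inf\{E:F(E)\le m^{H-G}\}.$$

We have $E_G\ge E_*+cL\delta$, and (19) gives $F(E_G)\asymp m^{H-G}$. So $E_G$ is central. Take any subsequence along which (22) holds with $E=E_G$. Continuity of $\Phi$ gives $m^{G-H}F(E_G)\to1$.

The slab $S_0$ consists of $Z_{G-H}(\text{root})$ independent copies of $T$. Denote their largest eigenvalues by $\Lambda^{(0)}\ge\Lambda^{(1)}\ge\dots$. The ratio $Z_j(\text{root})/m^j$ converges almost surely to a limit $W$, which is positive when the cluster is infinite [13]. Given the first $G-H$ generations, the points $(\Lambda^{(i)}-E_G)/\delta$ therefore converge to a Poisson process with mean number $W\Phi(t)$ of points above $t$.

This remains true on the event $r_{\rm eff}<2k$, since that event can be approximated by events depending on finitely many generations. On it, with probability $1-o(1)$, no other eigenvalue of $\bigoplus_iS_i$ exceeds $E_G-R\delta$, for any fixed $R$:

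- Second eigenvalues of the components of $S_0$ are excluded by (21).
- The other slabs contain on average $O(m^{G-3H/2})$ copies of $T$. By (20), each exceeds this level with probability at most $C_Rm^{H-G}$.
- Components containing the root lie in $T_H$ and are excluded by Sec. 3.7.

Interlacing gives $\lambda_\alpha(T_G)\ge\Lambda^{(\alpha)}$. Together with (11), this yields

$$\lambda_\alpha(T_G)=\Lambda^{(\alpha)}+o(\delta),\qquad\alpha=0,1. \tag{26}$$

Let $s_0>s_1$ be the two highest points of the limiting process. Then $W\Phi(s_0)$ and $W\Phi(s_1)$ are the first two points of a Poisson process of unit rate. Hence $\xi=\ln[\Phi(s_1)/\Phi(s_0)]$ is exponential with mean one. Since $\beta_-\le-\Phi'/\Phi\le\beta_+$ and $E_G\to2\sqrt k$, Eqs. (3) and (26) give, in distribution,

$$\frac{2\sqrt k}{\delta\,\tau_1}\to s_0-s_1,\qquad\frac\xi{\beta_+}\le s_0-s_1\le\frac\xi{\beta_-}. \tag{27}$$

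Every sequence of $G$ has such a subsequence, and $1/\delta\asymp G\ln^3G$. This proves (1).

To prove (2), put $D_G=(E_{G+1}-E_G)/\delta$, keeping $L$ fixed. Define $t_i$ by $\Phi(t_i)=m^{-i}$. Along each subsequence as above,

$$D_G\to t_1\asymp1,\qquad D_{G+1}-D_G\to t_2-2t_1 .$$

The Cauchy–Schwarz inequality gives $\Phi(2t_1)\ge\Phi(t_1)^2=\Phi(t_2)$. Thus $t_2\ge2t_1$, with equality only if $\sigma$ is a point mass.

It follows that $D_G\asymp1$ and $D_{G+1}-D_G\ge-o(1)$, uniformly for $L\le G<2L$. The increments telescope, so

$$\sum_{G=L}^{2L-1}|D_{G+1}-D_G|\le\varepsilon_L^2L$$

for some positive $\varepsilon_L\to0$. The set $\mathcal N$ of those $G$ with $|D_{G+1}-D_G|\le\varepsilon_L$ therefore has density one. Along $\mathcal N$, every limiting $\sigma$ is a point mass at $\beta=(\ln m)/t_1$, and $s_0-s_1=\xi/\beta$. Now (27) gives (2), with

$$\bar\tau_G=\frac{2\sqrt k\,\ln m}{E_{G+1}-E_G}\asymp G\ln^3G . \tag{28}$$

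Lastly, let $r_{\rm eff}>2k$. By interlacing, $\lambda_1(T_G)$ is non-decreasing in $G$ and lies between $\Lambda^{(1)}$ and $2\sqrt k$. On an infinite cluster it therefore converges to $2\sqrt k$. We have established the following result, summarized in Table 1.

**Theorem.** *Let $k\ge2$, $r\ge1$ and $1/k<p<1$, and condition on the cluster of the root being infinite. Almost surely $r_{\rm eff}\ne2k$.*

1. *Conditionally on $r_{\rm eff}<2k$, Eqs. (1) and (2) hold, with $\bar\tau_G$ given by (28). This case has probability one if $r\le2k$.*
2. *If $r_{\rm eff}>2k$, then almost surely $\tau_1\to[\ln(\lambda_\infty/(2\sqrt k))]^{-1}<\infty$.*

For $r>2k$ both cases have positive probability. The first occurs when only one edge at the root is open, and the second when sufficiently many initial generations are complete.

| Regime | Intact tree [2, 3] | Diluted tree |
|---|---|---|
| Weakly branched, $r<2k$ | $G^3$ | $G\ln^3G$ |
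| Critically branched, $r=2k$ | $G^2$ | $G\ln^3G$ |
| Strongly branched, $r>2k$ | constant | constant if $r_{\rm eff}>2k$, otherwise $G\ln^3G$ |

*Table 1. Order of the relaxation time $\tau_1$ of MERW for large $G$. In both models $\ln n\asymp G$.*

## 4. Conclusions

The laws $G^3$ and $G^2$ for MERW on Cayley trees do not survive any fixed supercritical dilution, and the critical regime disappears. Unless the root binds the particle, the two largest eigenvalues come from different blocks near the leaves. Their spacing gives a relaxation time of order $\ln n\,(\ln\ln n)^3$. By (1), this time does not self-average.

Two questions remain open. The scale $\bar\tau_G$ is expressed through quantiles of $F$, and we have no closed form for its prefactor. Also, while (1) holds along all $G$, we have proved (2) only along a set of density one. It would hold along all $G$ if the measure $\sigma$ in (22) were always a point mass.
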